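\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\coc}{c-occ}
\newcommand{\pcoc}{\widetilde{\coc}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ov}{\mathcal Ov}
\newcommand{\Trip}{\mathsf{Trip}}

\title[Patterns and convex sets]{The feasible regions for consecutive patterns of pattern-avoiding permutations are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borga and Penaguiao proved that the limiting proportions of consecutive patterns of size $k$ in large permutations form a polytope. They conjectured the same for every permutation class closed under direct or skew sums. We disprove this conjecture, already for classes with a single forbidden pattern $\tau$. For an explicit $\tau$, and for almost every $\tau$, we determine the convex sets that arise as faces cut out by forbidding consecutive patterns: they are exactly the effective compact convex sets. In particular, ellipsoids of all dimensions are faces, and it is undecidable whether such a face is empty. We also show that the conjecture holds for a given $k$ if and only if $k\le 2$.
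\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

The local limit of a sequence of permutations is determined by the limiting proportions of its consecutive patterns \cite{B}. Deciding which local limits exist in a permutation class therefore leads to the following object. For a set $B$ of patterns, the \emph{feasible region} of the class $\Av(B)$ is
\[
P_k^B=\bigl\{x\in[0,1]^{\cS_k}\ \big|\ \exists\,\sigma^n\in\Av(B)\text{ with }|\sigma^n|\to\infty\text{ and }\pcoc_k(\sigma^n)\to x\bigr\},
\]
where $\pcoc_k(\sigma)$ lists the proportions of consecutive patterns of size $k$ in $\sigma$ (see Section~\ref{sec:notation}). We write $P_k$ if $B$ is empty and $P_k^\tau$ if $B=\{\tau\}$.

The \emph{overlap graph} $\Ov^B(k)$ has vertex set $\Av_{k-1}(B)$. Each $\pi\in\Av_k(B)$ is an edge, going from the pattern of its first $k-1$ entries to that of its last $k-1$ entries. The \emph{cycle polytope} $P(\Ov^B(k))$ consists of the probability vectors on the edges for which inflow equals outflow at every vertex.

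\begin{theorem}[Borga and Penaguiao \cite{BP1}]\label{thm:BP}
The region $P_k$ is the cycle polytope $P(\Ov^\emptyset(k))$.
\end{theorem}

For $H\subseteq\cS_k$ we call
\[
P^B_{k,H}=\{x\in P_k^B\mid x_\pi=0\text{ for all }\pi\notin H\}
\]
a \emph{coordinate face}; it may be empty. By \cite[Section 2.3]{BP1}, every face of $P_k$ is of this form and is itself a cycle polytope. We study what these two statements become when a pattern is forbidden.

\subsection{The feasible region for pattern-avoiding permutations}

Call $B$ \emph{admissible} if $\Av(B)$ is closed under $\oplus$ or under $\ominus$. Every singleton is admissible. Borga and Penaguiao proved that $P_k^B$ is closed and convex for admissible $B$, and computed its dimension \cite[Theorem 1.1]{BP2}. As the main open question of that paper they proposed the following extension of Theorem~\ref{thm:BP}.

\begin{conjecture}[{\cite[Section 1.3]{BP2}}]\label{conj}
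For every admissible $B$ and every $k$, the region $P_k^B$ is a polytope.
\end{conjecture}

They proved it for $B=\{\tau\}$ with $\tau$ monotone or of size three. We know of no later progress.

\subsection{Main results}

Theorem~\ref{thm:BP} does extend to all admissible $B$ in an approximate form. For $m\ge k$, let $\Pi_{m,k}:\mathbb R^{\cS_m}\to\mathbb R^{\cS_k}$ be the linear map that sends each permutation to the pattern of its first $k$ entries.

\begin{proposition}\label{prop:approx}
Let $B$ be admissible and $m\ge k$. The polytope $\Pi_{m,k}P(\Ov^B(m))$ contains $P_k^B$, and each of its points is within $\ell^1$-distance $2(k-1)/m$ of $P_k^B$.
\end{proposition}

For finite $B$ this restricts the possible faces, but only through computability. A compact set $K\subseteq\mathbb R^d$ is \emph{effective} if some algorithm enumerates the closed rational boxes disjoint from $K$. Examples include the empty set, rational polytopes and Euclidean unit balls. We say that a set $F$ \emph{realizes} $K$ if some linear map with rational coefficients restricts to a \emph{bijection} from $F$ to $K$. Our main result says that, for most patterns, there is no other restriction.

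Let $\gamma=(1,11,3,2,4,6,5,7,9,8,10)$ and $G=\oplus_9\gamma\in\cS_{99}$. Writing $G+c$ for $G$ with all values raised by $c$, we define
\[
\tau_0=(107,\ G+6,\ 6,4,3,1,\ 106,\ \ 208,\ G+107,\ 2,5,\ 207)\in\cS_{208}.
\]
Let $\mathcal U$ consist of $\tau_0$ and of all permutations having an occurrence of $21\oplus\tau_0\oplus21$ on consecutive \emph{values}. In a uniform permutation, disjoint intervals of values carry independent uniform patterns. So the proportion of $\cS_n$ outside $\mathcal U$ is at most $(1-1/212!)^{\lfloor n/212\rfloor}$, which tends to zero.

\begin{theorem}\label{thm:main}
Let $\tau\in\mathcal U$. A compact convex set $K\subseteq\mathbb R^d$ is realized by a coordinate face of $P_k^\tau$, for some $k$, if and only if $K$ is effective.
\end{theorem}

Note that $\tau$ does not depend on $K$.

\begin{corollary}\label{cor:main}
Let $\tau\in\mathcal U$.
\begin{enumerate}
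\item For all large $k$, the region $P_k^\tau$ is not semialgebraic, and hence not a polytope. Thus Conjecture~\ref{conj} fails for almost every single pattern.
\item For every $d$, some $P_k^\tau$ has a face that is a $d$-dimensional ellipsoid.
\item It is undecidable, given $k$ and $H\subseteq\cS_k$, whether there are arbitrarily large $\tau$-avoiding permutations all of whose consecutive patterns of size $k$ lie in $H$.
\end{enumerate}
\end{corollary}

These results need $k$ to be large. A separate construction finds the exact range of $k$ in which the conjecture is true.

\begin{theorem}\label{thm:three}
If $k\le2$, then $P_k^B$ is a polytope for every admissible $B$. There is an admissible $B$ such that $P_k^B$ is not a polytope for any $k\ge3$.
\end{theorem}

The set $B$ in Theorem~\ref{thm:three} is infinite. We have not tried to minimize the size of $\tau_0$, and we do not decide the conjecture for the non-monotone patterns of size four.

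\subsection{Effective convex sets and stack automata}

The model for Theorem~\ref{thm:main} is a theorem of Chazottes, Gambaudo, Hochman and Ugalde \cite{CGHU} on finite marginals of shift-invariant measures on $\mathbb Z^d$. These marginals form a polytope for $d=1$, whereas for $d\ge2$ every effective convex set is a rational linear image of a face. Proposition~\ref{prop:approx} has a counterpart in that paper, and the idea of passing through letter frequencies of an effective subshift also appears there. Our setting is one-dimensional, and we obtain each convex set as a face rather than as an image of a face.

Garrabrant and Pak \cite{GP} encoded two-stack automata in permutations to disprove the Noonan--Zeilberger conjecture. They use a large set of forbidden patterns that depends on the automaton. We take from them the idea of simulating stacks, but need a different encoding, in which one fixed pattern serves for all automata.

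Proportions cannot detect an initial configuration, so our automata must behave correctly from every configuration. For this we use Hooper's idea of interrupting each long search by recursive calls \cite{H}. The recursion below is modeled on the aperiodic Turing machines of \cite{BCN,COT}. No result of these five papers is used in the proofs.

\subsection{Outline of the paper}

\begin{itemize}
\item In Section~\ref{sec:aut} we realize every effective convex set by the edge frequencies of a stack automaton.
\item In Section~\ref{sec:perm} we transfer this to permutations, proving Proposition~\ref{prop:approx}, Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
\item Section~\ref{sec:three}, which is independent of the others, proves Theorem~\ref{thm:three}.
\end{itemize}

\subsection{Notation}\label{sec:notation}

We write $\cS_n$ for the permutations of size $n$, $\Av(B)$ for the permutations containing no member of $B$ as a classical pattern, and $\Av_n(B)=\Av(B)\cap\cS_n$. Direct and skew sums are denoted by $\oplus$ and $\ominus$, and $\oplus_r\sigma$ is the direct sum of $r$ copies of $\sigma$.

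A \emph{$k$-window} of $\sigma$ is a sequence of $k$ entries in consecutive positions. The coordinate $\pi\in\cS_k$ of $\pcoc_k(\sigma)$ is the number of $k$-windows with pattern $\pi$, divided by $|\sigma|$. For $H\subseteq\cS_k$, a permutation is \emph{$H$-legal} if all its $k$-windows have their pattern in $H$. Passing to subsequences shows that
\begin{equation}\label{eq:proj}
\Pi_{m,k}P_m^B=P_k^B\qquad(m\ge k).
\end{equation}

\section{The frequency region of a stack automaton}\label{sec:aut}

\begin{definition}
An \emph{automaton} $M$ is a finite directed multigraph in which each edge carries a finite sequence of operations on seven stacks. An operation pushes or pops a specified symbol on a specified stack. A \emph{run} is a walk whose operations can be carried out from some initial contents of the stacks. Equivalently, every pop that removes an item pushed during the walk specifies the same symbol as that push. The \emph{frequency region} $L(M)$ is the set of limits of the edge frequency vectors of runs whose lengths tend to infinity.
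\end{definition}

A run may start at any vertex. An automaton can branch on the top symbol of a stack by popping it and pushing it back.

\begin{proposition}\label{prop:aut}
For every effective compact convex set $K$ there is an automaton $M$ such that $L(M)$ is convex and realizes $K$.
\end{proposition}

\subsection{Construction of the automaton}

After a rational affine embedding, we may assume that $K$ consists of probability vectors on a finite alphabet $A$. (The inverse of the embedding is the restriction of a rational linear map, since coordinates sum to one.) A non-empty word $u$ over $A$ is \emph{bad} if its letter frequency vector has $\ell^\infty$-distance more than $|A|/|u|$ from $K$. As $K$ is effective, an algorithm enumerates the bad words.

Two stacks implement a read-only \emph{tape} $(a_i)_{i\in\mathbb Z}$ over $A$. Moving the head from $i$ to $i+1$, or back, transfers $a_i$ from one stack to the other. Two further stacks $T_+$ and $T_-$ hold \emph{pebbles} and \emph{walls}.

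The last three stacks $U,V,Z$ belong to a deterministic \emph{verifier}. Each of its steps moves the head one place to the right and adds at most one symbol to each of $U,V,Z$. It treats a special \emph{separator} symbol as the bottom of these stacks. Using $U$ and $V$ as the tape of a Turing machine, it enumerates the bad words, without ever halting. When it has produced a bad word $u$, it suspends the enumeration for the following test:
\begin{itemize}
\item it pushes $\#$ on $Z$;
\item during the next $|u|$ steps it compares $u$ with the letters crossed by the head, and pushes $\bullet$ on $Z$ for each mismatch;
\item it pops $\bullet$ from $Z$.
\end{itemize}
The last operation is impossible exactly when the head has just crossed $u$. The tape letters never influence the state of the verifier or the stacks $U$ and $V$.

The automaton $M$ executes the following recursive procedure $\Trip(\delta)$, where $\delta\in\{+,-\}$.
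\begin{enumerate}
\item[(T1)] Push a wall on $T_{-\delta}$ and a separator on each of $U,V,Z$. Put the verifier in its initial state.
\item[(T2)] Perform one step of the verifier. Move a pebble from $T_\delta$ to $T_{-\delta}$. If the top of $T_\delta$ is now a pebble, call $\Trip(-\delta)$ and repeat (T2).
\item[(T3)] From each of $U,V,Z$ in turn, pop the top symbol unless it is a separator. Move a pebble from $T_{-\delta}$ to $T_\delta$. If the top of $T_{-\delta}$ is now a pebble, call $\Trip(-\delta)$, move the head left, and repeat (T3).
\item[(T4)] Move the head left. Pop the three separators and the wall. Check that the top of $T_{-\delta}$ is a pebble, and return.
\end{enumerate}
A vertex of $M$ records $\delta$, the current instruction and, within (T2) only, the state of the verifier. Executing an instruction takes one edge; in (T3) the stacks $U,V,Z$ take one edge each. To make a call, the caller pushes its vertex on $U$. On return, a vertex with sign opposite to that of the returning call is popped from $U$, and execution resumes there. These two edges are attributed to the caller.

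A call is \emph{complete} in a run if it both starts and returns during the run. Its \emph{size} $n$ is the number of pebbles above the highest wall of $T_\delta$ when it starts. Induction on $n$ gives the following facts about a complete call of size $n$ that starts with the head at $X$.
\begin{itemize}
\item It executes each of (T2) and (T3) exactly $n$ times and restores all stacks.
\item Its \emph{own} edges, those outside its subcalls, number $\alpha n+\beta$ for fixed integers $\alpha,\beta$.
\item For each $1\le i<n$ it makes two direct subcalls of size $i$. They start with the head at $X+i$ and at $X+i+1$.
\end{itemize}

\subsection{Long runs}

\begin{lemma}\label{lem:long}
Fix $J$. In a run of length $N$, all but $o(N)$ edges lie in complete calls of size greater than $J$, uniformly over runs.
\end{lemma}

\begin{proof}
We first show that only $O(\sqrt N)$ calls are active during the run without being complete.

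Let $f_0$ be the call active at the start, and let $f_{r+1}$ be the call resumed when $f_r$ returns, for $0\le r<p$. Suppose that $1\le r<p$ and that $f_r$ has sign $\delta$. Let $s_r\ge1$ be the number of consecutive pebbles on top of $T_\delta$ when $f_r$ returns. By the check in (T4), there is also a pebble on top of $T_{-\delta}$. Before $f_{r+1}$ can return, it must itself move those $s_r$ pebbles to $T_{-\delta}$. So if $r+1<p$, then $f_{r+1}$ has at least $s_r$ own edges in the run and $s_{r+1}\ge s_r+1$. Hence $p=O(\sqrt N)$.

The calls that start but do not return form a chain $g_1,\dots,g_q$, with $g_{r+1}$ called by $g_r$. Let $m_r\geq1$ be the number of pebbles above the wall of $g_r$ at that moment. They were all moved by $g_r$ itself. Moreover $m_{r+1}<m_r$, since $g_{r+1}$ has only these $m_r$ pebbles available and never passes all of them to a subcall. Hence $q=O(\sqrt N)$.

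The sizes of the direct subcalls of any call increase during (T2) and decrease during (T3). So an incomplete call has at most two complete direct subcalls of each size. It has $O(1)$ own edges before, between and after its subcalls. For any $J'\ge J$, the run contains at most $N/J'$ disjoint complete calls of size greater than $J'$. The number of edges outside complete calls of size greater than $J'$ is therefore $O_{J'}(\sqrt N)+O(N/J')$. Let $N\to\infty$ and then $J'\to\infty$.
\end{proof}

\subsection{Edge frequencies in a complete call}

Consider a complete call of size $n$, and index the tape so that it starts at $0$. The calls of size $j<n$ nested in it correspond to the choices of digits $\xi_j\in\{0,1\}$ and $\xi_i\in\{*,0,1\}$ for $j<i<n$. Here $\xi_i=*$ means that the chain of enclosing calls skips size $i$; otherwise $\xi_i$ selects one of the two subcalls of size $i$. There are thus $2\cdot3^{n-j-1}$ such calls. A uniformly random one has independent uniform digits and starts at
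\[
X_j=\sum_{i\ge j,\ \xi_i\ne *}(i+\xi_i).
\]
Its sign $\delta_j$ is determined by the parity of the number of terms of this sum.

\begin{lemma}\label{lem:mix}
Fix $j\ge1$ and $t\ge0$. As $n\to\infty$, the law of $(X_j+t,\delta_j)$ is within total variation distance $o(1)$ of the law of $(X_1,\varepsilon)$, where $\varepsilon$ is an independent uniform sign.
\end{lemma}

\begin{proof}
Fix $J>j$, and let $Y$ be the contribution of the digits $\xi_i$ with $i\ge J$. Condition on the digits below $J$ and on the set $S=\{i\ge J\mid\xi_i\neq*\}$. Then $\delta_j$ is determined, and $X_j+t-Y$ is a constant bounded independently of $n$. Also $Y$ is a constant plus a binomial variable with parameters $|S|$ and $1/2$, and $|S|\to\infty$ in probability. A bounded shift changes such a binomial law by $o(1)$ in total variation. So $(X_j+t,\delta_j)$ is within $o(1)$ of $(Y,\delta_j)$. In the same way, $X_1$ is within $o(1)$ of $Y$.

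Given the digits $\xi_i$ with $i\ge J$, the sign $\delta_j$ has mean $\pm3^{-(J-j-1)}$. So $(Y,\delta_j)$ is within $3^{-(J-j-1)}$ of $(Y,\varepsilon)$. As $J$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aut}]
Take a complete call of size $j$ and sign $\delta$ that starts at $X$. The number of times that it uses a given edge $e$ as an own edge has the form
\begin{equation}\label{eq:affine}
c(e,j,\delta)+\sum_{0\le t<j}\ \sum_{b\in A}c(e,j,\delta,t,b)\,\mathbf 1[a_{X+t}=b],
\end{equation}
with coefficients of size $O(j)$ that do not depend on the tape. Indeed, only three kinds of own edges depend on the tape. A step of the verifier depends on one letter, and so does a left move of the head. The counts of the edges that treat $Z$ in (T3) are affine functions of the number of symbols $\bullet$ on $Z$ above the separator at the end of (T2). That number is a constant plus a sum of mismatch indicators.

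Now take a complete call of size $n$ and put $x_b=\mathbb P(a_{X_1}=b)$ for $b\in A$. The length of the call is $(\lambda+o(1))3^{n-1}$, where
\[
\lambda=\sum_{j\ge1}2\cdot3^{-j}(\alpha j+\beta)=\tfrac32\alpha+\beta.
\]
Sum \eqref{eq:affine} over all nested calls and apply Lemma~\ref{lem:mix} and dominated convergence. The edge frequency vector of the call is then $\Phi(x)+o(1)$, uniformly in the tape, where $\Phi$ is the affine map
\[
\Phi(x)_e=\frac1\lambda\sum_{j\ge1}3^{-j}\sum_{\delta}\Bigl(c(e,j,\delta)+\sum_{t,b}c(e,j,\delta,t,b)\,x_b\Bigr).
\]
The sum of $\Phi(x)_e$ over the edges that move the head right across the letter $b$ is $\lambda^{-1}\sum_j2\cdot3^{-j}jx_b=3x_b/(2\lambda)$. So $\Phi$ has a rational linear left inverse, and it suffices to prove that $L(M)=\Phi(K)$.

Fix $r$. Each bad word $u$ of length $r$ is tested by the verifier at some offset $t$ within some number $j$ of steps. All nested calls of size $j$ are complete, so $u$ never occurs at $X_j+t$. By Lemma~\ref{lem:mix}, the word $a_{X_1}\cdots a_{X_1+r-1}$ is therefore bad with probability $o(1)$. By the same lemma, its expected letter frequency vector is $x+o(1)$. Since $K$ is convex, $x$ is within $|A|/r+o(1)$ of $K$. As $r$ is arbitrary, the edge frequencies of large complete calls approach the compact convex set $\Phi(K)$. (If $K$ is empty, every word is bad, and there are no large complete calls.) Lemma~\ref{lem:long} gives $L(M)\subseteq\Phi(K)$.

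Conversely, let $y\in K$. Build $a_0a_1\cdots$ by appending to the first $i$ letters a letter $b$ that has occurred at most $iy_b$ times. The excesses of the letter counts over $iy$ sum to zero and never exceed $1$, so they lie in $[1-|A|,1]$. Hence every factor of length $r$ has frequency vector within $|A|/r$ of $y$. No factor is bad, so complete calls of every size exist on this tape. The averaging argument above shows that $x\to y$ for these calls. Thus $\Phi(y)\in L(M)$.
\end{proof}

\section{The feasible region $P_k^\tau$ is universal}\label{sec:perm}

\subsection{Two general facts}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
The $m$-windows of a permutation in $\Av(B)$ form a walk in $\Ov^B(m)$. So $P_m^B\subseteq P(\Ov^B(m))$, and the inclusion follows from \eqref{eq:proj}.

Let $y\in P(\Ov^B(m))$, and suppose that the class is closed under $\oplus$; the other case is symmetric. For $\pi\in\Av_m(B)$ put $z^\pi=\lim_r\pcoc_k(\oplus_r\pi)$. By convexity, $z=\sum_\pi y_\pi z^\pi$ lies in $P_k^B$. By flow conservation, each $k$-window of a random permutation with law $y$ has law $\Pi_{m,k}y$. Hence $z$ equals $\frac{m-k+1}m\Pi_{m,k}y$ plus a non-negative vector of mass $\frac{k-1}m$, which gives the bound.
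\end{proof}

\begin{lemma}\label{lem:cut}
Let $B$ be admissible and $k\ge2$. Then $P^B_{k,H}=\conv L$, where $L$ is the set of limits of $\pcoc_k(\sigma^n)$ over $H$-legal $\sigma^n\in\Av(B)$ with $|\sigma^n|\to\infty$.
\end{lemma}

\begin{proof}
The face is convex and contains the compact set $L$. Conversely, a point of the face is approached by permutations $\sigma\in\Av(B)$ with $o(|\sigma|)$ windows outside $H$. Cutting once inside each such window splits $\sigma$ into $o(|\sigma|)$ legal pieces and changes the window counts by $o(|\sigma|)$. Given $\epsilon>0$, all sufficiently large pieces have proportions within $\epsilon$ of $L$. The remaining pieces contain $o(|\sigma|)$ entries in total.
\end{proof}

\subsection{From runs to permutations}

This subsection and the next prove the following.

\begin{proposition}\label{prop:encode}
For every automaton $M$ there are $k$ and $H$ such that $P^{\tau_0}_{k,H}$ realizes $\conv L(M)$.
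\end{proposition}

We first normalize $M$. Encode the stack symbols by binary words of a common length. Replace the edges by paths of a common length, so that every edge carries at most one operation, with symbol $0$ or $1$. Finally, replace each original vertex by an edge without operation, whose tail takes the incoming edges and whose head takes the outgoing ones. Runs of the two automata correspond up to boundedly many edges at their ends. Their frequency regions correspond under a rational linear map with a rational linear left inverse, so we may work with the new automaton.

Every vertex now has in-degree one or out-degree one. Consequently:
\begin{equation}\label{eq:pairs}
\parbox{0.84\textwidth}{for each walk $(e,e')$, one of its two edges occurs in every run as often as $(e,e')$ does, up to an error of one.}
\end{equation}

Let $w$ be a run. Choose initial contents such that every stack always holds at least two items. We construct a permutation $\sigma(w)$ with two kinds of entries, \emph{pins} and \emph{upper entries}. Every pin is lower than every upper entry.

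\subsubsection*{Pins}
Each item that is ever on a stack gets its own \emph{cell}. There are also four \emph{constant cells} $\bot,y,z_0,z_1$. We order the cells by
\[
\bot<\text{cells of stack }1<\dots<\text{cells of stack }7<y<z_0<z_1 .
\]
Within a stack, an item pushed later has a lower cell; the initial items count as pushed from the bottom up.

A pin has a type $c^+$ or $c^-$, where $c$ is a cell. Pins of different cells compare as their cells do. A pin of type $c^+$ is higher than all later pins of $c$, and a pin of type $c^-$ is lower than all later pins of $c$. Thus two pins $c^-,c^+$ bound an interval of values containing all later pins of $c$.

\subsubsection*{Gadgets}
The upper entries form a direct sum of \emph{components}. Each component is decreasing (possibly a single entry) or is a \emph{core}, with pattern $(101,G,100)$.

For pins $p_1<p_2<p_3<p_4$, the gadget $W(p_1,p_2,p_3,p_4)$ is a core with $p_4,p_3,p_2,p_1$ inserted, in this order, just before its last entry. For pins $p<q$, the gadget $Q(p,q)$ is a core with $p,q$ inserted in the same place. By the definition of $\tau_0$, a gadget $W(p_1,p_2,p_3,p_4)$ and a later gadget $Q(p,q)$ together form an occurrence of $\tau_0$ exactly when
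\begin{equation}\label{eq:rect}
p_1<p<p_2\quad\text{and}\quad p_3<q<p_4 .
\end{equation}
So $W$ declares a rectangle that all later points $(p,q)$ must avoid.

\subsubsection*{Blocks}
Number the edges of $M$ by distinct integers $\nu(e)>200$. The permutation $\sigma(w)$ has one \emph{block} for each edge $e$ of $w$, made of four consecutive parts.
\begin{enumerate}
\item The \emph{header} consists of upper entries with pattern $1\oplus(\nu(e)\cdots21)\oplus1$.
\item The \emph{body} is empty if $e$ has no operation. Otherwise, let $t<u<v$ be the cells of the top three items of the stack concerned, after the push or before the pop. For a push of $b$ the body is
\[
W(t^-,t^+,u^-,v^-)\quad W(t^-,t^+,v^+,y^+)\quad W(t^-,t^+,z_{1-b}^-,z_{1-b}^+).
\]
For a pop of $b$ it is
\[
Q(t^-,v^-)\quad Q(t^-,v^+)\quad Q(t^-,z_b^-).
\]
Each symbol stands for a new pin of that type.
\item The \emph{snapshot} consists of $36$ pins in a fixed order. They are $c^-$ and $c^+$ for the four constant cells and for the top two cells of each stack after the operation.
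\item The \emph{padding} consists of single-entry components.
\end{enumerate}
Let $m$ bound the total length of the first three parts. We pad every block to length $2m$ and put $k=3m$. Let $H$ be the set of patterns of $k$-windows of all the permutations $\sigma(w)$.

\begin{lemma}\label{lem:avoid}
For every run $w$, the permutation $\sigma(w)$ avoids $\tau_0$.
\end{lemma}

\begin{proof}
\emph{The pins avoid $G$.} The pins fall into nine horizontal bands: one for $\bot$, one for each stack, and one for $y,z_0,z_1$. In an occurrence of $G$, one of the nine copies of $\gamma$ would lie in a single band. The pins of one cell avoid $213$, since each is above all later ones or below all later ones. So the pins of three cells avoid $\oplus_3213$, which is the pattern of the last nine entries of $\gamma$. This rules out the two constant bands.

Suppose that $\gamma$ occurs in the band of a stack, with first two pins $p$ and $p'$. Let $c$ be the cell of one of the other nine pins. It is at least as high as the cell of $p$, so its item is pushed no later than the block of $p$. It is used after $p'$, so its item is on the stack during the block of $p'$. (We count an item as present during its own push and pop.) The cell of $p'$ belongs to one of the top three items at that time, and $c$ is no higher. Hence the nine pins lie in three cells, a contradiction.

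\emph{Each half of an occurrence of $\tau_0$ is a gadget.} The \emph{halves} are the first $105$ and the last $103$ entries. The last entry of a half is above a copy of $G$, so it is an upper entry. The first entry is higher and earlier, so both belong to the same component. The half is not decreasing, so this component is a core, and the half lies within one gadget. By its length, the first half is a whole gadget $W$.

If the second half lay in a gadget $W$, then $G\ominus12$ would occur in $G\ominus4321$. Its final increasing pair would have to lie in $G$, and then so would all its $101$ entries. This is impossible, so the second half is a whole gadget $Q$.

\emph{No two gadgets satisfy \eqref{eq:rect}.} The condition $p_1<p<p_2$ forces both gadgets to have the same cell $t$. They then belong to the push and the pop of the same item, so they share $u$, $v$ and $b$. The pin $q$ either lies between the pins $v^-$ and $v^+$ of the push or belongs to $z_b$. It is therefore in none of the intervals $(u^-,v^-)$, $(v^+,y^+)$ and $(z_{1-b}^-,z_{1-b}^+)$.
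\end{proof}

We record three properties of the windows of $\sigma(w)$.
\begin{enumerate}
\item[(W1)] Headers, and the edges they name, can be recognized from their pattern. Indeed, the first entry of a component exceeds all earlier entries, so a decreasing run outside a header has at most $105+36$ entries.
\item[(W2)] The pattern of two consecutive blocks depends only on their edges, since the operations determine the relative order of the cells involved.
\item[(W3)] A $k$-window starting at offset $-m\le o<m$ from the start of a block meets only that block, the next one, and the padding of the previous one. So its pattern depends only on $o$ and on two consecutive edges. Every $k$-window contains a whole header.
\end{enumerate}
By (W3) and \eqref{eq:pairs}, there is a linear map $\Lambda$ such that $\pcoc_k(\sigma(w))=\Lambda(x)+O(1/|w|)$, where $x$ is the edge frequency vector of $w$. By (W1), the number of windows starting with the header of $e$ is $x_e|w|+O(1)$. Hence $\Lambda$ has a rational linear left inverse on $L(M)$, and so on $\conv L(M)$.

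\subsection{From permutations to runs}

\begin{lemma}\label{lem:parse}
Let $\sigma$ be a large $H$-legal permutation. After deleting $O(1)$ entries at its ends, $\sigma$ splits into blocks indexed by a walk $w$ in $M$, and any two consecutive blocks have the pattern given by (W2). Its upper entries form the direct sum of their components and lie above all pins. Its largest entry is the last one, and its smallest entry is in the first block.
\end{lemma}

\begin{proof}
The first $k$-window contains a header. By (W1), a window that has its pattern in $H$ and starts with a header consists of a block and the first $m$ entries of a following block. The latter starts with a header again. Iterating gives the blocks and the walk. It also gives all comparisons within a block and the first $m$ entries of the next one.

Successive components are thus in increasing order, so all components are. A pin is below the upper entries of its own block, and hence below those of later blocks. It is also below the pin $z_1^+$ of the preceding snapshot. These snapshot pins decrease from block to block, so every pin is below the upper entries of earlier blocks too. This determines the remaining comparisons between consecutive blocks. Finally, the last entry is a component, and each block lies above the pin $\bot^-$ of the preceding block.
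\end{proof}

\begin{lemma}\label{lem:sound}
If moreover $\sigma$ avoids $\tau_0$, then after deleting the first block the walk $w$ is a run, and $\sigma$ has the same sequence of $k$-window patterns as $\sigma(w)$.
\end{lemma}

\begin{proof}
Fix a stack. Let $I_i$ and $J_i$ be the intervals of values of $\sigma$ bounded by the pins of its top cell and of its second cell in the $i$th snapshot. The snapshot intervals of each constant cell are nested and decreasing in $i$. Call a sequence of operations \emph{balanced} if its pushes and pops are well parenthesized, ignoring their symbols.

We prove the following claim by induction on $j-i$. If $i\ge1$ and the operations on this stack in blocks $i+1,\dots,j$ are balanced, then $I_j\subseteq I_i$, $J_j\subseteq J_i$, and matched operations in these blocks have equal symbols.

The claim is trivial for $j=i$. It follows from (W2) for a single block that does not operate on this stack, and it is preserved by concatenation. It remains to treat a push of $b$ in block $i+1$ matched with a pop of $b'$ in block $j$. By induction, $I_{j-1}\subseteq I_{i+1}$ and $J_{j-1}\subseteq J_{i+1}$. Comparing consecutive blocks gives
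\[
I_j\subseteq J_{j-1}\subseteq J_{i+1}\subseteq I_i .
\]
The first pin of each gadget $Q$ in block $j$ lies in $I_{j-1}\subseteq I_{i+1}$. So it lies between the pins $t^-$ and $t^+$ of each gadget $W$ in block $i+1$. Let $q_1,q_2,q_3$ be the second pins of the three gadgets $Q$. Since $\sigma$ avoids $\tau_0$, Lemma~\ref{lem:parse} and \eqref{eq:rect} show that they avoid the intervals
\[
(u^-,v^-),\qquad(v^+,y^+),\qquad(z_{1-b}^-,z_{1-b}^+).
\]
Here and below, these six symbols denote the pins in the body of block $i+1$.

The pin $q_1$ is above $J_{j-1}$, which lies in $J_{i+1}$ and hence above $u^-$. Therefore $q_1>v^-$. The pin $q_2$ is below the snapshot interval of $y$ in block $j-1$, which is below $y^+$. Therefore $q_2<v^+$. It follows that
\[
J_j\subseteq(q_1,q_2)\subseteq(v^-,v^+)\subseteq J_i .
\]
The pin $q_3$ lies in the snapshot interval of $z_{b'}$ in block $j-1$. If $b'=1-b$, that interval is contained in $(z_{1-b}^-,z_{1-b}^+)$, which is impossible. So $b'=b$, and the claim is proved.

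Hence $w$, without its first edge, is a run. By Lemma~\ref{lem:parse}, the permutations $\sigma$ and $\sigma(w)$ agree on all comparisons that involve an upper entry, and on those between pins of equal or consecutive blocks. By (W3), a $k$-window involves no other comparisons.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
By Lemmas~\ref{lem:avoid} and~\ref{lem:sound}, the limit points of $H$-legal $\tau_0$-avoiding permutations form the set $\Lambda(L(M))$. Lemma~\ref{lem:cut} gives $P^{\tau_0}_{k,H}=\Lambda(\conv L(M))$. The left inverse of $\Lambda$ is the required bijection.
\end{proof}

\subsection{From one pattern to almost all patterns}

\begin{proposition}\label{prop:transfer}
Let $\tau\in\mathcal U$, and let $k,H$ be as constructed above. Some coordinate face of some $P^\tau_{k'}$ realizes $P^{\tau_0}_{k,H}$.
\end{proposition}

\begin{proof}
We may assume that $\tau\ne\tau_0$. Let $n=|\tau|$, and let $21\oplus\tau_0\oplus21$ occur on the values $a-1,\dots,b+2$, so that $\tau_0$ occurs on the values $a+1,\dots,b$. The \emph{direction} of two values is increasing or decreasing, according to their pattern in $\tau$.

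\emph{Groups.} Label each value $v>b$ with the direction of $\{v,v+1\}$, giving $n$ the label of $n-1$. Label each value $v\le a$ with the direction of $\{v-1,v\}$, giving $1$ the label of $2$. A \emph{group} is a maximal interval of equally labeled values. The following properties are immediate.
\begin{enumerate}
\item[(i)] Each group is monotone in the direction of its label, and adjacent groups have opposite labels.
\item[(ii)] The groups of $a$ and of $b+1$ are labeled decreasing.
\item[(iii)] If $v$ is the least value of an upper group, then $\{v-1,v\}$ has the direction opposite to the label of the group. The same holds for $\{v,v+1\}$ if $v$ is the greatest value of a lower group.
\end{enumerate}
For $v=b+1$ and $v=a$, property (iii) holds because $\{b,b+1\}$ and $\{a,a+1\}$ are increasing.

\emph{Adding lines.} Let $h\ge2$ be the number of groups. Given $\sigma$, we form $\sigma^*$ by adding one \emph{line} per group. This is a monotone sequence of new entries, in the direction of the label. The lines occupy disjoint intervals of values, ordered like the groups, and $\sigma$ lies between the lower and the upper lines. A \emph{column} consists of one entry of each line, listed from lowest to highest. We insert $n$ columns before each entry of $\sigma$, and $n$ columns after the last one.

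Then $\sigma^*$ contains $\tau$ if and only if $\sigma$ contains $\tau_0$. Indeed, by (i) an occurrence of $\tau_0$ extends to one of $\tau$, using a separate column for each additional entry. Conversely, take an occurrence of $\tau$ in $\sigma^*$ and treat the upper groups from the top down. If the least value $v$ of a group is placed on the line of that group or lower, then by (iii) the value $v-1$ is placed below that line. By induction, $b$ is placed below all upper lines. Symmetrically, $a+1$ is placed above all lower lines. So $\tau_0$ occurs in $\sigma$.

\emph{Windows.} Put $r=hn+1$ and $k'=rk$. The entries of $\sigma$ are exactly the middle entries of the consecutive occurrences of $321$ in $\sigma^*$. A $k'$-window contains $k$ of them. Its pattern determines, and is determined by, their positions modulo $r$ and their pattern $\pi$. Let $H'$ consist of the $r|H|$ patterns obtained in this way from $\pi\in H$. Let $x\mapsto x^*$ be the linear map that divides $x_\pi$ equally among the $r$ corresponding patterns. It has a rational linear left inverse, and $\pcoc_{k'}(\sigma^*)=\pcoc_k(\sigma)^*+o(1)$.

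We claim that every large $H'$-legal permutation is, up to $O(1)$ entries at its ends, of the form $\sigma^*$ with $\sigma$ being $H$-legal. Successive windows share a consecutive $321$, so they assign the entries consistently to the lines and to an $H$-legal permutation $\sigma$. Trim $\sigma$ as in Lemma~\ref{lem:parse}, keeping $n$ columns at each end. Each line is monotone, since its successive entries share a window. It remains to check the vertical separations.
\begin{itemize}
\item By (i), for two adjacent lines the minimum of the higher one and the maximum of the lower one are both in the first column or both in the last. So they compare correctly.
\item By (ii), the minimum of the lowest upper line is in the last column. It shares a window with the maximum of $\sigma$, which is the last entry of $\sigma$.
\item By (ii), the maximum of the highest lower line is in the first column. It shares a window with the minimum of $\sigma$, which is in the first block.
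\end{itemize}
This proves the claim. Lemma~\ref{lem:cut} now gives $P^\tau_{k',H'}=(P^{\tau_0}_{k,H})^*$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K$ is effective, compose the bijections of Propositions~\ref{prop:transfer}, \ref{prop:encode} and~\ref{prop:aut}.

Conversely, let $K=\varphi(P^\tau_{k,H})$ with $\varphi$ linear and rational. A closed rational box $R$ misses $K$ if and only if the rational polyhedron $\{x\mid\varphi(x)\in R,\ x_\pi=0\text{ for }\pi\notin H\}$ misses the compact set $P_k^\tau$. By Proposition~\ref{prop:approx}, this happens if and only if the polyhedron misses $\Pi_{m,k}P(\Ov^\tau(m))$ for some $m$. For each $m$ this is decidable by linear programming, so these boxes can be enumerated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), take $K=\{(s,t)\mid0\le s\le1,\ e^s\le t\le3\}$, which is effective and not semialgebraic. Linear sections and linear images of semialgebraic sets are semialgebraic, so some $P_k^\tau$ is not. By \eqref{eq:proj}, the same holds for all larger $k$.

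For (2), take for $K$ the unit ball of $\mathbb R^d$.

For (3), associate with a Turing machine the set $K$ that is empty if the machine halts and equals $\{1\}$ otherwise. An enumeration of the bad words can be computed from the machine, and hence so can the data $(k,H)$ of a face realizing $K$. By Lemma~\ref{lem:cut}, this face is non-empty exactly when there are arbitrarily large $H$-legal permutations avoiding $\tau$.
\end{proof}

\section{Consecutive patterns of size three}\label{sec:three}

For $k\le2$ and admissible $B$, the region $P_k^B$ is a closed convex subset of a segment, and hence a polytope. By \eqref{eq:proj}, Theorem~\ref{thm:three} will follow from a counterexample with $k=3$.

Put $l_i=3i$, $m_i=3i+1$, $m_i'=3i+\frac32$ and $h_i=3i+5$. Let $\omega$ be the concatenation, over $i\ge1$, of the \emph{units}
\[
m_i',m_i,h_i,l_i\quad\text{if $i$ is a square},\qquad m_i,h_i,l_i\quad\text{otherwise}.
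\]
The inversion graph of $\omega$ consists of the cliques $C_i=\{h_{i-1},m_i',m_i,l_i\}$, with absent entries omitted, and of the bridges $h_il_i$ joining $C_{i+1}$ to $C_i$. Every triangle lies in one of these disjoint cliques, so $\omega$ avoids $4231$.

Let $\Av(B)$ be the class of direct sums of finite patterns of $\omega$. It is closed under $\oplus$ and avoids $4231$. For a permutation $\sigma$, let $\Gamma(\sigma)$ be the graph of its inversions between positions at distance at most two. The components of $\Gamma(\sigma)$ are intervals of positions, because if $i$ is adjacent to $i+2$ then $i+1$ is adjacent to one of them.

\begin{lemma}\label{lem:forest}
Let $\sigma\in\Av(B)$ have no consecutive $321$. Then $\Gamma(\sigma)$ is a forest, and $O(\sqrt{|X|})$ consecutive occurrences of $132$ start in any component $X$.
\end{lemma}

\begin{proof}
Suppose that $i$ is the leftmost position of a cycle. Its neighbors on the cycle are $i+1$ and $i+2$, and $\sigma(i+1)<\sigma(i+2)$ since there is no consecutive $321$. The other neighbor of $i+1$ on the cycle is then $i+3$. These four entries form $4231$, a contradiction.

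A component $X$ lies in one summand, so we may regard it as a subsequence of $\omega$. Let $C_i$ and $C_j$ be the first and last cliques that it meets. By connectivity it contains $h_r$ and $l_r$ for $i\le r<j$, so $j-i\le|X|$. For $i<r<j$ it also contains $m_r$ or $m_r'$. Otherwise $h_{r-1},l_{r-1},h_r,l_r$ would be consecutive with pattern $2143$, and no edge of $\Gamma(\sigma)$ would cross its middle.

So, apart from $O(1)$ entries at its ends, $X$ is a succession of units of $\omega$, some of which have lost one of $m_r,m'_r$. In such a succession, the only consecutive occurrences of $132$ are the triples $l_{r-1},m_r',m_r$ with $r$ a square. There are at most $\sqrt{j-i}+1$ squares between $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $F$ be the face $x_{321}=0$ of $P_3^B$, and put
\[
f(x)=1-x_{213}-x_{231}-2x_{312}.
\]
Suppose that $\sigma\in\Av(B)$ has no consecutive $321$. Up to $O(1)$, its descents are counted by the consecutive patterns $213$ and $312$. Its inversions at distance two are counted by $231$ and $312$. So the forest $\Gamma(\sigma)$ has $|\sigma|f(\pcoc_3(\sigma))+O(1)$ components.

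A point $x\in F$ is approached by permutations of size $n$ that can be cut into $o(n)$ pieces without a consecutive $321$. These pieces have $nf(x)+o(n)$ components in total. Lemma~\ref{lem:forest} and the Cauchy--Schwarz inequality give
\[
f(x)\ge0\quad\text{and}\quad x_{132}\le C\sqrt{f(x)}\qquad(x\in F)
\]
for an absolute constant $C$. If $P_3^B$ were a polytope, $F$ would have finitely many vertices, each satisfying $f>0$ or $f=x_{132}=0$. Then $x_{132}\le C'f(x)$ would hold on $F$ for some constant $C'$.

Let $\omega_n$ be the pattern of the first $n^2$ units of $\omega$. The graph $\Gamma(\omega_n)$ is connected, and $\omega_n$ has $n-1$ consecutive occurrences of $132$. The sums $\oplus_r\omega_n$ have no consecutive $321$. As $r\to\infty$ they give a point $x\in F$ with
\[
f(x)=\frac1{|\omega_n|}\quad\text{and}\quad x_{132}\ge\frac{n-1}{|\omega_n|}.
\]
Since $n$ is arbitrary, no such $C'$ exists, and $P_3^B$ is not a polytope.
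\end{proof}

\end{document}
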